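\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Oe}{\Omega^\varepsilon}
\newcommand{\ve}{\mathbf{v}^\varepsilon}
\newcommand{\ue}{\mathbf{u}^{eff}}
\newcommand{\pe}{p^{eff}}
\newcommand{\pD}{\tilde p^0}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The slip law and the pressure jump at a porous bed\\
from a single energy estimate}
\author{Claude}
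\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Stokes flow in a channel lying on a periodic porous bed with pore
size $\ep$. Marciniak-Czochra and Mikeli\'c [Multiscale Model. Simul. 10
(2012), 285--305] proved that the effective flow obeys the
Beavers--Joseph--Saffman law and that the effective pressure jumps at the
interface by a multiple of the shear. We give a short, self-contained proof of
both results under the same hypotheses. It rests on the fact that, in the
$k$-th row of pores below the channel, the velocity gradient controls the
pressure with a constant of order $\sqrt k$, uniformly in $\ep$. As a result,
the divergence of the natural approximation needs no correction, and all the
error bounds follow from one energy estimate. The same estimate gives the rate
$\sqrt\ep$ for the pressure in the bed.
\end{abstract}

\section{Introduction}

A viscous fluid moving slowly over a porous bed is described by the Stokes
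system above the bed and, on scales larger than the pore size $\ep$, by Darcy's
law inside it. The two models have to be joined by interface conditions. The
experiments of Beavers and Joseph \cite{BJ} and the analysis of Saffman
\cite{Saf} led to a slip law, in which the tangential velocity is proportional
to the shear. For a flat interface $\{x_2=0\}$ this law and its companion for
the pressure are
\[
 u_1^{eff}=-\ep C_1^{bl}\,\p_2u_1^{eff},\qquad
 \pD-\pe=C_\omega^{bl}\,\p_2u_1^{eff}.
\]
Here $\{\ue,\pe\}$ is the free flow, $\pD$ is the Darcy pressure, and the two
constants depend only on the shape of the pores.

Darcy's law was justified by Tartar \cite{Ta}. J\"ager and Mikeli\'c
constructed the boundary layer that determines the constants \cite{JM96} and
proved the slip law for flow driven by a constant pressure drop \cite{JM00}.
The computations in \cite{JMN} showed that $C_\omega^{bl}$ need not vanish.
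Both laws were established for a general force by Marciniak-Czochra and
Mikeli\'c \cite[Theorems 2 and 3]{MM}, and were then tested by direct
simulation in \cite{CGMM}. Eggenweiler and Rybak \cite{ER} obtained higher
order laws and estimates for a related problem. They use further boundary layers
and divergence correctors, and assume uniform bounds on the effective solution.

The main obstacle in \cite{MM} is that the approximate velocity is not
solenoidal. Its divergence is of order $\ep^{3/2}$ in $L^2$. The usual pressure
estimate in a perforated domain loses a factor $\ep^{-1}$, so this is too large
to be ignored. In \cite{MM} the divergence is removed by means of a second
boundary layer, an auxiliary Stokes problem, two solutions of the divergence
equation and Tartar's restriction operator. The outcome is an energy error
$O(\ep)$. The bounds in the channel then require very weak solutions and the
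theory of the Stokes system with $L^2$ boundary data \cite{FKV}, and the limit
in the bed is identified by two-scale compactness.

The purpose of this paper is to prove the two theorems of \cite{MM} without any
of these tools. The argument has three parts.
\begin{enumerate}
\item We show that in the $k$-th row of pores the pressure estimate loses only
a factor $\sqrt k$, and that this loss affects only the cell means. A
divergence which is concentrated near the interface, or which has small cell
means, is therefore harmless.
\item We apply this to one explicit approximation, made of the effective
solution, the boundary layer and the Darcy cell functions. The energy error is
$O(\ep^{3/2})$. The only auxiliary problems are those which define the
effective coefficients.
\item We read off both theorems from this estimate. The convergence of the
pressure in the bed, which is qualitative in \cite{MM}, comes with the rate
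$\sqrt\ep$.
\end{enumerate}

Several ingredients are known. The terms of the approximation are those of the
formal expansion in \cite{CGMM}. Expanding around the effective flow, with no
counterflow, is also done in \cite{ER}. For a domain perforated throughout,
cutting off the cell functions near the boundary goes back to \cite{MPM}; for
the rate $\sqrt\ep$ in that setting see \cite{Sh,BAO,Lo} and the references
there. The work closest to ours in method is that of Lozinski \cite{Lo}. He
controls the oscillation of the pressure in each cell, and the jumps of its
cell means, by a local argument on pairs of adjacent cells. Our inequality
\eqref{pair} is that step. What we add is to sum the jumps starting from the
channel, where the pressure is controlled without loss. This produces the weight
$\sqrt k$, which is what the interface problem needs.

Section \ref{sec:stat} contains the setting and the statements, and Section
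\ref{sec:proof} the proofs. So that nothing has to be imported from
\cite{JM96,JM00,MM}, two short appendices prove the uniform regularity of the
effective solution and the decay of the boundary layer.

\section{Statement of the problem and of the results}\label{sec:stat}

\subsection{The geometry}

Let $Y=(0,1)^2$. The obstacle $Y_s\subset Y$ is compact and is the closure of a
nonempty Lipschitz open set. The fluid part $Y_F=Y\setminus Y_s$ is connected.
For $L,h,H>0$ put $\Om=(0,L)\times(-H,h)$ and
\[
 \Om_1=(0,L)\times(0,h),\qquad \Sigma=(0,L)\times\{0\},\qquad
 \Om_2=(0,L)\times(-H,0).
\]
The small parameter $\ep$ is such that $L/\ep$, $h/\ep$ and $N=H/\ep\ge2$ are
integers. The pore space and the whole fluid domain are
\[
 \Oe_2=\Om_2\setminus\ep(Y_s+\mathbb Z^2),\qquad
 \Oe=\Om_1\cup\Sigma\cup\Oe_2 .
\]
The squares $\ep(Y+i)\subset\Om$, $i\in\mathbb Z^2$, are called cells. We
number the rows downwards:
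\[
 R_k=\Oe\cap\{-k\ep<x_2<(1-k)\ep\},\qquad 1-h/\ep\le k\le N .
\]
Thus $R_1,\dots,R_N$ form the bed and $R_0$ is the lowest row of the channel.
In the variable $y=x/\ep$, a cell of $R_k$ corresponds to $Z_k=Y_F-k\be^2$ if
$k\ge1$, and to $Z_k=Y-k\be^2$ if $k\le0$.

We write $\|\cdot\|_D$ for the norm of $L^2(D)$, and $\|\cdot\|$ when $D=\Oe$.
The mean of $q$ over $D$ is $q_D$. The function $\av q$ is equal on each cell
to the mean of $q$ over the fluid part of that cell. Constants $C$ do not depend
on $\ep$ or $k$. If $F$ is $1$-periodic in $y_1$, we set $F_\ep(x)=F(x/\ep)$.
Then
\begin{equation}\label{scale}
 \|F_\ep\|_{R_k}=\sqrt{L\ep}\,\|F\|_{Z_k}.
\end{equation}

\begin{lemma}\label{lem:poin}
If $\varphi\in H^1(\Om)$ vanishes on the obstacles, then
\[
 \|\varphi\|_{\Om_2}+\sqrt\ep\,\|\varphi\|_\Sigma\le C\ep\|\nabla\varphi\|,
 \qquad
 \|\varphi\|_{R_k}\le C\ep(1+|k|)^{1/2}\|\nabla\varphi\| .
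\]
\end{lemma}

\begin{proof}
For $\psi\in H^1(Y)$ vanishing on $Y_s$, the Poincar\'e and trace inequalities
give $\|\psi\|_Y+\|\psi\|_{\p Y}\le C\|\nabla\psi\|_Y$. Scaling and summing over
the cells proves the first bound, and hence the second for $k\ge1$. For $k\le0$,
square the inequality
$\|\varphi(\cdot,t)\|_{(0,L)}\le\|\varphi\|_\Sigma+\sqrt t\,\|\nabla\varphi\|$
and integrate it over $|k|\ep<t<(1+|k|)\ep$.
\end{proof}

Our one tool for the pressure is the classical inequality of Ne\v cas, which is
the dual form of \cite[Theorem III.3.1]{Ga}. Let $D$ be a bounded connected
Lipschitz open set, $q\in L^2(D)$ and $G\in L^2(D)^{2\times2}$. If
$\int_Dq\Div\varphi=\int_DG:\nabla\varphi$ for all $\varphi\in H^1_0(D)^2$, then
\begin{equation}\label{necas}
 \|q-q_D\|_D\le C_D\|G\|_D .
\end{equation}
The constant does not change when $D$ is translated or dilated. We shall take
for $D$ only $\Om_1$ and the fluid part of one cell or of two adjacent cells.

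\subsection{The microscopic equations}

Let $\bff\in C^\infty(\overline\Om)^2$ be $L$-periodic in $x_1$. Let $W^\ep$ be
the space of fields in $H^1(\Om)^2$ which are $L$-periodic in $x_1$ and vanish
on the obstacles and on $\{x_2=h\}\cup\{x_2=-H\}$. Put
\[
 a(\bz,q;\varphi)=\int_{\Om_1\cup\Oe_2}
 \bigl(\nabla\bz:\nabla\varphi-q\Div\varphi\bigr)\,dx .
\]
In this expression $\bz$ is allowed to jump across $\Sigma$. The microscopic
Stokes flow is the unique pair $\{\ve,p^\ep\}\in W^\ep\times L^2(\Oe)$ with
\begin{equation}\label{micro}
 a(\ve,p^\ep;\varphi)=\int_{\Oe}\bff\cdot\varphi\quad\forall\varphi\in W^\ep,
 \qquad \Div\ve=0,\qquad \int_{\Om_1}p^\ep=0 .
\end{equation}
As in \cite{MM,CGMM}, velocities are extended to the obstacles by zero, and
$p^\ep$ is extended by its cell means $\av{p^\ep}$, following \cite{LA}.

\subsection{Main results}

We first define the effective coefficients. For $j=1,2$ let
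$\{\bw^j,\pi^j\}\in H^1(Y_F)^2\times L^2(Y_F)$ be the $Y$-periodic weak solution
of
\begin{equation}\label{cell}
 -\Delta\bw^j+\nabla\pi^j=\be^j,\quad \Div\bw^j=0\ \text{ in }Y_F,\qquad
 \bw^j=0\ \text{ on }\p Y_s,
\end{equation}
with $\int_{Y_F}\pi^j=0$. The permeability $K$ is the symmetric positive
definite matrix with columns $K\be^j=\int_{Y_F}\bw^j$.

Next let $S=(0,1)\times\{0\}$ and
$Z_{BL}=\bigl((0,1)\times\mathbb R\bigr)\setminus\bigcup_{k\ge1}(Y_s-k\be^2)$.
Let $V$ be the space of fields $\psi\in H^1_{loc}(\mathbb R^2)^2$ which are
$1$-periodic in $y_1$, vanish on $Y_s-k\be^2$ for $k\ge1$, and have
$\nabla\psi\in L^2(Z_{BL})$. Navier's boundary layer consists of a solenoidal
$\beta^{bl}\in V$ and a locally square integrable pressure $\omega^{bl}$,
$1$-periodic in $y_1$, such that
\begin{equation}\label{BL}
 \int_{Z_{BL}}\bigl(\nabla\beta^{bl}:\nabla\psi-\omega^{bl}\Div\psi\bigr)\,dy
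 =-\int_S\psi_1\,dy_1
\end{equation}
for all $\psi\in V$ vanishing for large $|y_2|$. This is the homogeneous Stokes
system with the stress jump $[(\nabla\beta^{bl}-\omega^{bl}I)\be^2]_S=\be^1$.
The pressure is normalized so that its mean over $Z_k$ tends to zero as
$k\to+\infty$, that is, deep in the bed. We set
\[
 C_1^{bl}=\int_S\beta_1^{bl}\,dy_1,\qquad
 C_\omega^{bl}=\int_S\omega^{bl}\,dy_1 .
\]
Appendix 2 shows that these definitions make sense and that $C_1^{bl}<0$.

The effective flow in the channel is $L$-periodic in $x_1$ and solves
\begin{gather}
 -\Delta\ue+\nabla\pe=\bff,\quad\Div\ue=0\ \text{ in }\Om_1,\qquad
 \int_{\Om_1}\pe=0,\label{eff}\\
 \ue=0\ \text{ on }\{x_2=h\},\qquad
 \ue=-\ep C_1^{bl}\sigma\be^1\ \text{ on }\Sigma,\label{slip}
\end{gather}
where $\sigma(x_1)=\p_2u_1^{eff}(x_1,0)$ is the shear. The mass flow rates are
$M^\ep=\int_{\Om_1}v_1^\ep$ and $M^{eff}=\int_{\Om_1}u_1^{eff}$.

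\begin{theorem}\label{thm:channel}
Under the above assumptions,
\begin{gather}
 \|\ve-\ue\|_{L^2(\Om_1)}+|M^\ep-M^{eff}|\le C\ep^{3/2},\label{A1}\\
 \|\ve-\ue\|_{H^{1/2}(\Om_1)}\le C\ep,\label{A2}\\
 \|\nabla(\ve-\ue)\|_{L^1(\Om_1)}+\|p^\ep-\pe\|_{L^1(\Om_1)}\le C\ep,
 \label{A3}\\
 \|x_2^{1/2}\nabla(\ve-\ue)\|_{L^2(\Om_1)}
 +\|x_2^{1/2}(p^\ep-\pe)\|_{L^2(\Om_1)}\le C\ep.\label{A4}
\end{gather}
\end{theorem}

The effective pressure $\pD$ in the bed is $L$-periodic in $x_1$. With the
notation $\bg=\bff-\nabla\pD$, it is determined by
\begin{gather}
 \Div(K\bg)=0\ \text{ in }\Om_2,\qquad
 K\bg\cdot\be^2=0\ \text{ on }\{x_2=-H\},\label{darcy}\\
 \pD=\pe+C_\omega^{bl}\sigma\ \text{ on }\Sigma.\label{jump}
\end{gather}

\begin{theorem}\label{thm:bed}
Under the same assumptions, for every $\delta\in(0,H)$ and as $\ep\to0$,
\begin{equation}\label{B1}
 \ep^{-2}\ve-K(\bff-\nabla\pD)\rightharpoonup0\quad\text{weakly in }
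 L^2\bigl((0,L)\times(-H,-\delta)\bigr)^2 .
\end{equation}
Moreover,
\begin{gather}
 \|p^\ep-\pD\|_{L^2(\Om_2)}\le C\sqrt\ep,\label{B2}\\
 \|p^\ep-\pe\|_{H^{-1/2}(\Sigma)}\le C\sqrt\ep.\label{B3}
\end{gather}
\end{theorem}

\begin{remark}
These are Theorems 2 and 3 of \cite{MM}, except that \eqref{B2} appears there as
convergence without a rate. We also prove the version of \eqref{B1} up to the
interface that is stated in \cite[Remark 4]{MM}:
\begin{equation}\label{B4}
 \ep^{-2}\bigl(\ve+\ep\sigma\beta^{bl}_\ep\bigr)-K(\bff-\nabla\pD)
 \rightharpoonup0\quad\text{weakly in }L^2(\Om_2)^2 .
\end{equation}
In \eqref{B3} we take $H^{-1/2}(\Sigma)$ to be the dual of the whole space
$H^{1/2}(0,L)$. This covers periodic or compactly supported test functions as
well.
\end{remark}

\section{Proof of the interface laws}\label{sec:proof}

\subsection{An energy estimate for fields with nonzero divergence}

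\begin{proposition}\label{prop:stab}
Let $U\in W^\ep$, $P\in L^2(\Oe)$ and $\eta>0$ satisfy
\begin{enumerate}
\item[\rm(i)] $|a(U,P;\varphi)|\le\eta\|\nabla\varphi\|$ for all
$\varphi\in W^\ep$;
\item[\rm(ii)] $\|\Div U\|+\sum_{k=1}^N\sqrt k\,\|\av{\Div U}\|_{R_k}\le\eta$;
\item[\rm(iii)] $\bigl|\int_{\Om_1}P\bigr|\le\eta$.
\end{enumerate}
Then $\|\nabla U\|+\|P\|_{\Om_1}\le C\eta$, and
$\|P\|_{R_k}\le C\sqrt k\,\eta$ for $1\le k\le N$.
\end{proposition}

\begin{proof}
Put $A=\|\nabla U\|+\eta$. By (i) and the Riesz theorem, there is a matrix field
$G$ with $\|G\|\le A$ such that $\int P\Div\varphi=\int G:\nabla\varphi$ for all
$\varphi\in W^\ep$. Inequality \eqref{necas} on $\Om_1$, together with (iii),
gives
\begin{equation}\label{P1}
 \|P\|_{\Om_1}\le CA .
\end{equation}

Fix a vertical column of cells. For $0\le k\le N$, let $Q_k$ be its
intersection with $R_k$ and let $m_k=P_{Q_k}$. For $k\ge1$, let $D_k$ be the
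union of $Q_{k-1}$, $Q_k$ and their common open side. Up to translation and
dilation the sets $D_k$ have just two shapes, one for $k=1$ and one for $k\ge2$.
So \eqref{necas} yields
\begin{equation}\label{pair}
 \|P-m_k\|_{Q_k}+\ep|m_k-m_{k-1}|\le C\|P-P_{D_k}\|_{D_k}\le C\|G\|_{D_k}.
\end{equation}
Now $m_k$ is the sum of $m_0$ and $k$ increments, and
$\ep|m_0|\le\|P\|_{Q_0}$. By the Cauchy--Schwarz inequality,
\[
 \ep^2m_k^2\le Ck\Bigl(\|P\|_{Q_0}^2+\sum_{i=1}^k\|G\|_{D_i}^2\Bigr),
 \qquad k\ge1 .
\]
Each point belongs to at most two of the sets $D_i$. Summing over the columns
and using \eqref{P1} and \eqref{pair}, we find
\begin{equation}\label{P2}
 \|\av P\|_{R_k}\le C\sqrt k\,A\quad(1\le k\le N),\qquad
 \|P-\av P\|_{\Oe_2}\le CA .
\end{equation}

Finally, take $\varphi=U$ in (i) and split the pressure term:
\[
 \|\nabla U\|^2\le\eta A+\int_{\Om_1}P\Div U+\int_{\Oe_2}(P-\av P)\Div U
 +\sum_{k=1}^N\int_{R_k}\av P\av{\Div U}.
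\]
By \eqref{P1}, \eqref{P2} and (ii), the right side is at most $C\eta A$. Hence
$A^2\le C\eta A$, that is, $A\le C\eta$. The bounds on $P$ follow from
\eqref{P1} and \eqref{P2}.
\end{proof}

\subsection{The approximation and its error}

The functions $\ue$, $\pe$, $\pD$, $\sigma$ and $\bg$ depend on $\ep$, but by
Lemma \ref{lem:reg} in Appendix 1 they are bounded uniformly in $\ep$, and so is
each of their derivatives. We subtract from the boundary layer its limits in the
free fluid, and set
\[
 \bb=\beta^{bl}-C_1^{bl}\be^1\mathbf 1_{\{y_2>0\}},\quad
 \varpi=\omega^{bl}-C_\omega^{bl}\mathbf 1_{\{y_2>0\}},\quad
 \Lambda=|\bb|+|\nabla\beta^{bl}|+|\varpi| .
\]
Lemma \ref{lem:BL} in Appendix 2 and \eqref{scale} give the first of the
following bounds, with $\gamma>0$. The other two, in which $0\le\alpha\le1$,
follow by summing over the rows:
\begin{equation}\label{Lam}
 \|\Lambda_\ep\|_{R_k}\le C\sqrt\ep\,e^{-\gamma|k|},\quad
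 \bigl\||x_2|^\alpha\Lambda_\ep\bigr\|\le C\ep^{\alpha+1/2},\quad
 \|\Lambda_\ep\|_{L^1(\Oe)}\le C\ep .
\end{equation}

The amplitudes of the boundary layer and of the cell functions will be
\[
 s=\sigma(x_1)\Bigl(1-\frac{x_2}h\Bigr)\Bigl(1+\frac{x_2}H\Bigr)\ \text{ in }\Om,
 \qquad s_j=\chi g_j\ \text{ in }\Om_2,
\]
where $\chi(x_2)=\min\{1,-x_2/\ep,(x_2+H)/\ep\}$. This cut-off is affine on each
row, and equals $1$ on $R_k$ for $1<k<N$. We set $s_j$, $\bw^j_\ep$ and
$\pi^j_\ep$ equal to zero in $\Om_1$. Let $\{\mathbf u^*,p^*\}$ be $\{\ue,\pe\}$
in $\Om_1$ and $\{0,\pD\}$ in $\Om_2$. The errors are
\begin{align}
 \cU&=\ve-\mathbf u^*+\ep s\,\bb_\ep-\ep^2\sum_{j=1}^2s_j\bw^j_\ep,
 \label{defU}\\
 \cP&=p^\ep-p^*+s\,\varpi_\ep-\ep\sum_{j=1}^2s_j\pi^j_\ep.\label{defP}
\end{align}

\begin{theorem}\label{thm:energy}
We have $\cU\in W^\ep$ and
\begin{equation}\label{energy}
 \|\nabla\cU\|+\|\cP\|_{\Om_1\cup R_1}+\ep\|\cP\|_{\Oe_2}\le C\ep^{3/2}.
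\end{equation}
\end{theorem}

\begin{proof}
The field $\cU$ is of class $H^1$ on each side of $\Sigma$. It is periodic in
$x_1$ and vanishes on the obstacles, on the top and on the bottom. Its jump
across $\Sigma$ is $-\ue-\ep C_1^{bl}\sigma\be^1$, which is zero by the slip law
\eqref{slip}. So $\cU\in W^\ep$.

We now check conditions (i)--(iii) of Proposition \ref{prop:stab} with
$\eta=C\ep^{3/2}$. This will prove \eqref{energy}, because
$\sum_{k=1}^Nk\le C\ep^{-2}$. Observe first that $|\nabla s_j|\le C/\ep$ on
$R_1\cup R_N$ and $|\nabla s_j|\le C$ on the other rows. By \eqref{scale}, for
every $Y$-periodic $F\in L^2(Y_F)$,
\begin{equation}\label{cut}
 \|F_\ep\nabla s_j\|_{\Oe_2}\le C\ep^{-1/2}\|F\|_{Y_F}.
\end{equation}

\medskip\noindent\emph{Condition} (i). Let $\varphi\in W^\ep$. We integrate by
parts in the rectangles $\Om_1$ and $\Om_2$ and use \eqref{micro} and
\eqref{eff}:
\[
 a(\ve-\mathbf u^*,p^\ep-p^*;\varphi)=\int_{\Om_2}\bg\cdot\varphi
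 +\int_\Sigma\bigl(\p_2\ue+(\pD-\pe)\be^2\bigr)\cdot\varphi .
\]
On $\Sigma$ we have $\p_2u_2^{eff}=-\p_1u_1^{eff}=\ep C_1^{bl}\sigma'$. With the
jump law \eqref{jump}, the right side becomes
\begin{equation}\label{r1}
 \int_{\Om_2}\bg\cdot\varphi
 +\int_\Sigma\sigma(\varphi_1+C_\omega^{bl}\varphi_2)
 +\ep C_1^{bl}\int_\Sigma\sigma'\varphi_2 .
\end{equation}
Next we test \eqref{BL} with $s\varphi$ and \eqref{cell} with $s_j\varphi$. More
precisely, we write these fields in the variable $y$ and sum their integer
translates to make them periodic; $s_j\varphi$ vanishes on $\Sigma$ and on the
bottom, and is extended by zero in the vertical direction. The result is
\begin{align}
 a(\ep\bb_\ep,\varpi_\ep;s\varphi)
 &=-\int_\Sigma\sigma\varphi_1+C_\omega^{bl}\int_{\Om_1}\Div(s\varphi)
 =-\int_\Sigma\sigma(\varphi_1+C_\omega^{bl}\varphi_2),\label{r2}\\
 a(\ep^2\bw^j_\ep,\ep\pi^j_\ep;s_j\varphi)
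 &=\int_{\Om_2}\chi g_j\varphi_j .\label{r3}
\end{align}
It remains to move the amplitudes from the test function to the correctors. For
a Lipschitz function $\theta$, the product rule gives
\[
 a(\theta\bz,\theta q;\varphi)-a(\bz,q;\theta\varphi)
 =\int_{\Om_1\cup\Oe_2}\bigl((\bz\otimes\nabla\theta):\nabla\varphi
 -\varphi\cdot(\nabla\bz-qI)\nabla\theta\bigr).
\]
In the case of \eqref{r2}, where $\theta=s$, this difference is bounded by
\[
 C\ep\|\Lambda_\ep\|\,\|\nabla\varphi\|
 +C\sum_k\|\Lambda_\ep\|_{R_k}\|\varphi\|_{R_k}
 \le C\ep^{3/2}\|\nabla\varphi\|,
\]
by \eqref{Lam} and Lemma \ref{lem:poin}. In the case of \eqref{r3}, where
$\theta=s_j$, it is bounded by
\[
 C\ep^{-1/2}\bigl(\ep^2\|\nabla\varphi\|+\ep\|\varphi\|_{\Om_2}\bigr)
 \le C\ep^{3/2}\|\nabla\varphi\|,
\]
by \eqref{cut} and Lemma \ref{lem:poin}. Now add \eqref{r1} and \eqref{r2}, and
subtract \eqref{r3} for $j=1,2$. The leading interface terms cancel, and
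\[
 a(\cU,\cP;\varphi)=\int_{\Om_2}(1-\chi)\bg\cdot\varphi
 +\ep C_1^{bl}\int_\Sigma\sigma'\varphi_2+O(\ep^{3/2})\|\nabla\varphi\| .
\]
Since $\|1-\chi\|_{\Om_2}\le C\sqrt\ep$, Lemma \ref{lem:poin} bounds both
integrals by $C\ep^{3/2}\|\nabla\varphi\|$.

\medskip\noindent\emph{Condition} (ii). We have
\[
 \Div\cU=\ep\,\bb_\ep\cdot\nabla s-\rho,\qquad
 \rho=\ep^2\sum_j\bw^j_\ep\cdot\nabla s_j .
\]
The first term, and hence also its cell mean, has norm at most
$C\ep^{3/2}e^{-\gamma|k|}$ on $R_k$. It therefore contributes $C\ep^{3/2}$ to
(ii). By \eqref{cut}, $\|\rho\|\le C\ep^{3/2}$. To estimate $\av\rho$, we freeze
$\nabla s_j$ at a point of the cell. Since $\int_{Y_F}\bw^j=K\be^j$ and, by
\eqref{darcy},
\[
 \sum_jK\be^j\cdot\nabla s_j=\Div(\chi K\bg)=\chi'\,K\bg\cdot\be^2,
\]
we obtain on each cell $Q$ of the bed
\[
 |\av\rho|\le C\ep^2\Bigl(\sup_Q|\chi'\,K\bg\cdot\be^2|
 +\sum_j\operatorname*{osc}_Q\nabla s_j\Bigr),\qquad
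 \nabla s_j=\chi\nabla g_j+\chi'g_j\be^2 .
\]
In the first row the bracket is $O(1/\ep)$. For $1<k<N$ it is $O(\ep)$, because
$\chi=1$. In the last row it is $O(1)$, because $\chi'=1/\ep$ is constant there,
while $K\bg\cdot\be^2=O(\ep)$ by the boundary condition in \eqref{darcy}. Each
row has area at most $L\ep$, so
\[
 \sum_{k=1}^N\sqrt k\,\|\av\rho\|_{R_k}
 \le C\sqrt\ep\,\bigl(\ep+N^{3/2}\ep^3+N^{1/2}\ep^2\bigr)\le C\ep^{3/2}.
\]

\medskip\noindent\emph{Condition} (iii). Both $p^\ep$ and $\pe$ have zero mean
on $\Om_1$. By Lemma \ref{lem:BL}, $\varpi_\ep$ has zero mean on each cell of
the channel. Hence
\[
 \Bigl|\int_{\Om_1}\cP\Bigr|=\Bigl|\int_{\Om_1}(s-\av s)\varpi_\ep\Bigr|
 \le C\ep\|\Lambda_\ep\|_{L^1(\Oe)}\le C\ep^2 .\qedhere
\]
\end{proof}

\subsection{Justification of the slip law}

\begin{proof}[Proof of Theorem \ref{thm:channel}]
In $\Om_1$ we have $\ve-\ue=\cU-\ep s\bb_\ep$ and $p^\ep-\pe=\cP-s\varpi_\ep$.
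Thus
\begin{gather*}
 |\ve-\ue|\le|\cU|+C\ep\Lambda_\ep,\\
 |\nabla(\ve-\ue)|+|p^\ep-\pe|\le|\nabla\cU|+|\cP|+C\Lambda_\ep .
\end{gather*}
Since $\cU=0$ on $\{x_2=h\}$, estimate \eqref{energy} gives
$\|\cU\|_{H^1(\Om_1)}+\|\cP\|_{\Om_1}\le C\ep^{3/2}$. So \eqref{A1}, \eqref{A3}
and \eqref{A4} follow from \eqref{Lam}, and so does
$\|\ve-\ue\|_{H^1(\Om_1)}\le C\sqrt\ep$. This last bound, \eqref{A1} and the
inequality $\|\cdot\|_{H^{1/2}}^2\le C\|\cdot\|_{L^2}\|\cdot\|_{H^1}$ give
\eqref{A2}.
\end{proof}

\subsection{Justification of Darcy's law and of the pressure jump}

\begin{proof}[Proof of Theorem \ref{thm:bed}]
\emph{The velocity.} By \eqref{defU}, in $\Om_2$,
\[
 \ep^{-2}\bigl(\ve+\ep\sigma\beta^{bl}_\ep\bigr)-\sum_jg_j\bw^j_\ep
 =\ep^{-2}\cU+\ep^{-1}(\sigma-s)\beta^{bl}_\ep-(1-\chi)\sum_jg_j\bw^j_\ep .
\]
Each term on the right is $O(\sqrt\ep)$ in $L^2(\Om_2)$. For the first, use
Lemma \ref{lem:poin} and \eqref{energy}. For the second, use
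$|\sigma-s|\le C|x_2|$ and \eqref{Lam}. For the third, use \eqref{scale} on
$R_1$ and $R_N$.

The field $\sum_jg_j\bw^j_\ep-K\bg=\sum_jg_j(\bw^j_\ep-K\be^j)$ is bounded in
$L^2(\Om_2)$. Its integral against a fixed Lipschitz function is $O(\ep)$,
because $\bw^j_\ep-K\be^j$ has zero integral over each cell and $\bg$ is
uniformly Lipschitz. So it tends weakly to zero, which proves \eqref{B4}. On
$\{x_2<-\delta\}$, the $L^2$ norm of $\ep^{-1}\sigma\beta^{bl}_\ep$ is at most
$C(\ep\delta)^{-1}\|x_2\Lambda_\ep\|\le C\sqrt\ep/\delta$. This proves
\eqref{B1}.

\medskip\noindent\emph{The pressure in the bed.} By \eqref{defP},
\eqref{energy} and \eqref{Lam},
\[
 \|p^\ep-\pD\|_{\Oe_2}\le\|\cP\|_{\Oe_2}+C\|\Lambda_\ep\|+C\ep\le C\sqrt\ep .
\]
On the obstacles, $|\av{p^\ep}-\pD|\le|\av{p^\ep-\pD}|+C\ep$, and the $L^2$ norm
of $\av{p^\ep-\pD}$ is at most $C\|p^\ep-\pD\|_{\Oe_2}$. This proves \eqref{B2}.

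\medskip\noindent\emph{The pressure on the interface.} Fix
$0<d<\operatorname{dist}(Y_s,\p Y)$. The strip $T=(0,L)\times(-d\ep,d\ep)$ stays
away from the obstacles. Near its closure $\Delta p^\ep=\Div\bff$, and
$\omega^{bl}_\ep$ is harmonic by Lemma \ref{lem:BL}. Hence the function
\[
 q=p^\ep-\pe(x_1,0)+\sigma\,(\omega^{bl}_\ep-C_\omega^{bl})
 =p^\ep-\pD(x_1,0)+\sigma\,\omega^{bl}_\ep
\]
is smooth on $\overline T$ and periodic in $x_1$. As $\omega^{bl}$ and
$\nabla\omega^{bl}$ are bounded for $|y_2|\le d$,
\[
 \Delta q=\Div\bff-\p_1^2\pD(x_1,0)+\sigma''\omega^{bl}_\ep
 +2\ep^{-1}\sigma'(\p_1\omega^{bl})_\ep=O(1/\ep)\quad\text{in }T .
\]
Comparing \eqref{defP} with the first expression for $q$ above $\Sigma$, and
with the second below it, we get
$|q-\cP|\le C\ep(1+\Lambda_\ep+|\pi^1_\ep|+|\pi^2_\ep|)$ in $T$. Since
$T\setminus\Sigma\subset R_0\cup R_1$, it follows from \eqref{energy} and
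\eqref{scale} that
\[
 \|q\|_T\le C\ep^{3/2},\qquad \|\Delta q\|_T\le C\ep^{-1/2}.
\]
Let $\theta=1-|x_2|/(d\ep)$. Integrating first in $x_2$ and then by parts, we
find
\begin{equation}\label{trace}
 \|q\|_\Sigma^2\le d\ep\,\|\nabla(\theta q)\|_T^2
 =d\ep\Bigl(\|q\nabla\theta\|_T^2-\int_T\theta^2q\,\Delta q\Bigr)\le C\ep^2 .
\end{equation}
On $\Sigma$ we have $p^\ep-\pe=q-\sigma(\omega^{bl}_\ep-C_\omega^{bl})$. It
remains to bound the functional
\[
 \ell(\phi)=\int_\Sigma(\omega^{bl}_\ep-C_\omega^{bl})\,\sigma\phi\,dx_1 .
\]
Clearly $|\ell(\phi)|\le C\|\phi\|_{L^2(0,L)}$. By the definition of
$C_\omega^{bl}$, the first factor has zero mean on each interval
$(i\ep,(i+1)\ep)$. Subtracting the mean of $\sigma\phi$ on each such interval
gives $|\ell(\phi)|\le C\ep\|\phi\|_{H^1(0,L)}$. By interpolation,
$|\ell(\phi)|\le C\sqrt\ep\,\|\phi\|_{H^{1/2}(0,L)}$. Together with
\eqref{trace}, this proves \eqref{B3}.
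\end{proof}

\section{Appendix 1: Uniform regularity of the effective solution}

\begin{lemma}\label{lem:reg}
Problems \eqref{eff}--\eqref{slip} and \eqref{darcy}--\eqref{jump} have unique
solutions. For every $m$, the functions $\ue$ and $\pe$ are bounded in
$C^m(\overline\Om_1)$, and $\pD$ is bounded in $C^m(\overline\Om_2)$, uniformly
in $\ep$.
\end{lemma}

\begin{proof}
We omit the superscript $eff$. Consider the solenoidal fields in $H^1(\Om_1)^2$
which are periodic in $x_1$, vanish on $\{x_2=h\}$ and are tangential on
$\Sigma$. In this space the weak form of \eqref{eff}--\eqref{slip} is
\[
 \int_{\Om_1}\nabla\mathbf u:\nabla\varphi
 +\frac1{\ep|C_1^{bl}|}\int_\Sigma u_1\varphi_1
 =\int_{\Om_1}\bff\cdot\varphi .
\]
The boundary term is nonnegative for $\varphi=\mathbf u$. So the Lax--Milgram
lemma, de Rham's theorem and \eqref{necas} give a unique solution, with
$\|\mathbf u\|_{H^1(\Om_1)}+\|p\|_{\Om_1}\le C\|\bff\|_{\Om_1}$. The problem is
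invariant under translations in $x_1$. By difference quotients, every
$x_1$-derivative of $X=(u_1,u_2,\p_2u_1,p)$ is therefore bounded in
$L^2(\Om_1)$. The equations
\[
 \p_2u_2=-\p_1u_1,\quad \p_2^2u_1=\p_1p-\p_1^2u_1-f_1,\quad
 \p_2p=f_2+\p_1^2u_2-\p_1\p_2u_1
\]
express $\p_2X$ through $\bff$, $X$ and the $x_1$-derivatives of $X$. By
induction on the number of $x_2$-derivatives, all derivatives of $X$ are bounded
in $L^2$, and hence in $L^\infty$.

We have $K\xi\cdot\xi=\|\nabla\sum_j\xi_j\bw^j\|_{Y_F}^2$. If this vanishes, the
periodic function $\sum_j\xi_j\pi^j$ has gradient $\xi$ near $\p Y$, which
forces $\xi=0$. So $K$ is indeed positive definite. The argument above now
applies to $\pD$ minus its boundary value \eqref{jump}, regarded as a function
of $x_1$. The Lax--Milgram lemma and difference quotients bound all its
$x_1$-derivatives in $H^1(\Om_2)$. Since $K_{22}>0$, the equation then bounds
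the remaining derivatives.
\end{proof}

\section{Appendix 2: Navier's boundary layer}

The following properties are due to J\"ager and Mikeli\'c \cite{JM96}. We need
decay only in $L^2$, and prove it at both ends of the strip at once by the
classical Saint-Venant energy argument (compare \cite{LS}).

\begin{lemma}\label{lem:BL}
Problem \eqref{BL} has a unique normalized solution, and $C_1^{bl}<0$. The
pressure $\omega^{bl}$ is harmonic in the fluid, across $S$ as well. The
functions $\bb$ and $\varpi$ have zero mean on $Z_k$ for $k\le0$. There is
$\gamma>0$ such that $\|\Lambda\|_{Z_k}\le Ce^{-\gamma|k|}$ for all
$k\in\mathbb Z$.
\end{lemma}

\begin{proof}
We write $\beta,\omega$ for $\beta^{bl},\omega^{bl}$.

\medskip\noindent\emph{Existence.} For $\psi\in V$ we have
$\|\psi\|_{Z_k}\le C\|\nabla\psi\|_{Z_k}$ when $k\ge1$, and
$\|\psi\|_S\le C\|\nabla\psi\|_{Z_1}$. So $V$ is a Hilbert space with norm
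$\|\nabla\psi\|_{Z_{BL}}$. The Lax--Milgram lemma in its solenoidal subspace
gives $\beta$, and de Rham's theorem gives $\omega$ up to a constant. Testing
with $\beta$ yields $C_1^{bl}=-\|\nabla\beta\|_{Z_{BL}}^2$. This is not zero,
since a field $\phi(y_2)\be^1$, with $\phi$ supported near $0$ and $\phi(0)=1$,
is a solenoidal test function. In the sense of distributions
$-\Delta\beta+\nabla\omega=-\delta_0(y_2)\be^1$ in the fluid. The right side has
zero divergence, so $\Delta\omega=0$.

\medskip\noindent\emph{Horizontal means.} Put
$\overline F(t)=\int_0^1F(y_1,t)\,dy_1$. The flux $\overline\beta_2$ is constant
by incompressibility, and it belongs to $L^2(-\infty,0)$. Hence it is zero.
Averaging the equations for $t>0$ then gives $\overline\beta_1''=0$ and
$\overline\omega'=0$. As $\overline\beta_1'\in L^2(0,\infty)$, we conclude that
$\overline\beta_1=C_1^{bl}$ and $\overline\omega=C_\omega^{bl}$ for $t\ge0$.
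Thus $\bb$ and $\varpi$ have zero mean on $Z_k$ for $k\le0$, and $b_2$ has zero
mean on every $Z_k$. Let $\omega_k$ be the mean of $\omega$ over $Z_k$. The
Poincar\'e inequality and \eqref{necas} give
\begin{equation}\label{loc}
 \|\bb\|_{Z_k}+\|\omega-\omega_k\|_{Z_k}\le C\|\nabla\beta\|_{Z_k},
 \qquad k\in\mathbb Z .
\end{equation}

\medskip\noindent\emph{Decay.} For integers $m>n\ge1$, let $\theta(y_2)$ be
continuous, affine between consecutive integers, equal to $1$ for
$n+1\le|y_2|\le m$, and equal to $0$ for $|y_2|\le n$ and for $|y_2|\ge m+1$.
Take $\psi=\theta\bb$ in \eqref{BL}. On each $Z_k$ the derivative $\theta'$ is
constant and $b_2$ has zero mean, so $\omega$ may be replaced there by
$\omega-\omega_k$. By \eqref{loc},
\[
 \int_{Z_{BL}}\theta|\nabla\beta|^2
 =\sum_k\int_{Z_k}\theta'\bigl((\omega-\omega_k)b_2-\bb\cdot\p_2\beta\bigr)
 \le C\int_{Z_{BL}}|\theta'|\,|\nabla\beta|^2 .
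\]
Let $E_n$ be the integral of $|\nabla\beta|^2$ over $Z_{BL}\cap\{|y_2|>n\}$.
Letting $m\to\infty$ gives $E_{n+1}\le C(E_n-E_{n+1})$. Hence $E_n$ decays
geometrically, and $\|\nabla\beta\|_{Z_k}\le Ce^{-\gamma|k|}$.

For $k\ge1$, inequality \eqref{necas} on two adjacent cells gives
$|\omega_{k+1}-\omega_k|\le Ce^{-\gamma k}$. So $\omega_k$ converges as
$k\to+\infty$. We choose the free constant in $\omega$ to make the limit zero,
and then $|\omega_k|\le Ce^{-\gamma k}$ for $k\ge1$. For $k\le0$ we have
$\omega_k=C_\omega^{bl}$. With \eqref{loc}, this proves the bound on $\Lambda$.

\medskip\noindent\emph{Uniqueness.} The difference $\beta^\circ$ of two
solutions satisfies \eqref{BL} with zero right side, and by the above its
gradient and pressure stabilize exponentially. Test with $\theta\beta^\circ$,
where now $\theta=1$ for $|y_2|\le m$ and $\theta=0$ for $|y_2|\ge m+1$. Letting
$m\to\infty$ gives $\nabla\beta^\circ=0$. So $\beta^\circ=0$, and the
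normalization fixes the pressure.
\end{proof}

\end{document}
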